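\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{parag}[thm]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\CF}{\C^{/F}}
\newcommand{\CFmod}{\overline{\C_{/F^{\triangleleft}}}}

\title{Bifinal cones are detected in hom-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N10, 18D30, 18A30}

\begin{document}

\begin{abstract}
Gagna, Harpaz and Lanari characterized marked lax bilimits in two ways:
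by a biequivalence out of a modified $2$-category of cones, and as the
centers of limiting contractions. We give a short proof of their theorem
from the definitions. The modified $2$-category of cones sits inside an
iterated lax slice, and each of the three conditions then reduces to a
familiar way of recognizing a terminal object in an ordinary category.
We also recover the formulation in terms of final $2$-functors, without
its auxiliary hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An ordinary limit can be introduced either as an object that represents
cones or as a terminal cone. For the two-dimensional limits studied by
Street~\cite{Street} and Kelly~\cite{Kelly}, these descriptions part ways.
The counterexamples of clingman and Moser~\cite{CM1} show that terminality
in a $2$-category of cones does not capture such limits, and
in~\cite{CM2} they obtain a characterization by passing from cones to
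morphisms of cones.

Gagna, Harpaz and Lanari kept the cones and changed the notion of
terminality. Let $F\colon\J\to\C$ be a $2$-functor, $E$ a marking on $\J$,
and $c=(\ell,\lambda)$ an object of the $2$-category $\CF$ of $E$-lax
cones over $F$. Their main theorem~\cite[Theorem~4.10]{GHL} asserts the
equivalence of three conditions:
\begin{enumerate}
\item $c$ is an $E$-bilimit of $F$;
\item the projection $q\colon\CFmod\to\CF$ from the modified $2$-category
of cones is a biequivalence;
\item $c$ is limiting bifinal in $\CF$.
\end{enumerate}

\subsection*{Motivations}

In~\cite{GHL}, the equivalence of (1) and (2) goes through a biequivalence
with the slice over $\ell$, Buckley's Grothendieck construction for
$2$-categories~\cite{Buckley}, and the $2$-out-of-$3$ property. The
implications $(3)\Rightarrow(2)$ and $(1)\Rightarrow(3)$ are verified cell
by cell, and so is the description of the cartesian edges. Our purpose is
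to show that all of this can be dispensed with.

Part of a shorter route is already available. Consider the following
properties of $c$:
\begin{itemize}
\item[(T1)] every cone $a$ has a cartesian edge to $c$;
\item[(T2)] every cartesian edge $a\to c$ is terminal in $\CF(a,c)$.
\end{itemize}
Vickers~\cite[\S3.3]{Vickers} showed that these properties characterize
the representing objects of indexed categories. For marked $2$-categories
they are a case of the cofinality conditions of Descotte, Dubuc and
Szyld~\cite[\S3.3]{DDS}, and they are related to contractions
in~\cite[\S2]{GHL}. More recently, Capucci and
Myers~\cite[Theorem~4.18]{CaMy} proved a representability theorem for
enhanced discrete $2$-fibrations, phrased in terms of marked-lax terminal
objects. We claim no novelty for the ideas in
Propositions~\ref{prop:contraction} and~\ref{prop:bilimit}, which come
from these sources.

For condition (2), we know of no earlier argument than that of~\cite{GHL}.
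Our contribution is to bring it under the same criterion in a few lines,
and to replace the computation of cartesian edges by an application of the
Yoneda lemma. The resulting proof of the whole theorem uses only elementary
facts about ordinary categories. Results of the papers above are quoted for
comparison, and none is used in a proof.

\subsection*{Technical summary}

There are three classical ways to see that an object $u$ of a category $A$
is terminal:
\begin{itemize}
\item[(a)] every set $A(w,u)$ has exactly one element;
\item[(b)] the projection $A_{/u}\to A$ is an equivalence;
\item[(c)] the identity functor of $A$ has a cocone that is invertible
at $u$.
\end{itemize}
Take $A=\CF(a,c)$, and let $u$ be a cartesian edge. The sets in (a) are the
fibers, on morphisms, of the functor that defines a bilimit. The projection
in (b) is one of the functors that $q$ induces on hom-categories. A limiting
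contraction supplies a cocone as in (c). In this way each of (1), (2) and
(3) yields (T2), and what remains of each is (T1). Conversely, under (T1)
and (T2) every coherence equation that we need compares two morphisms into
a terminal object, and so holds automatically.

\subsection*{Structure of the article}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:bifinality}
and~\ref{sec:slices} compare (T1) and (T2) with conditions (3) and (2),
respectively. Section~\ref{sec:main} does the same for (1) and concludes
with Theorem~\ref{thm:main}. It ends with a complement on final
$2$-functors, on which the theorem does not depend.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

\begin{parag}
All $2$-categories and $2$-functors are strict, and small relative to some
universe. We assume the axiom of choice. An \emph{edge} is a $1$-cell.
Juxtaposition denotes composition of edges and whiskering, and it binds
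more tightly than vertical composition~$\circ$. A \emph{marking} is a class
of edges that contains the identities. A $2$-functor is a
\emph{biequivalence} if it induces equivalences on hom-categories and every
object of its target is equivalent to one in its image.

Given a $2$-functor $p\colon\D\to\C$, an edge $e\colon a\to b$ of $\D$ is
\emph{cartesian} if, for every object $d$, the functor
\begin{equation}\label{eq:cartesian}
\D(d,a)\longrightarrow \C(pd,pa)\times_{\C(pd,pb)}\D(d,b),
\qquad w\longmapsto (pw,ew),
\end{equation}
is an isomorphism of categories.
\end{parag}

\subsection{Slices, cones and bilimits}

\begin{parag}\label{par:elements}
Let $P\colon\C^{\op}\to\Cat$ be a $2$-functor. We write its action on the
right, so that $\beta f$ stands for $P(f)(\beta)$, and similarly for
morphisms of $P(y)$ and for $2$-cells of $\C$. The \emph{$2$-category of
elements} $\El(P)$ has the following cells.
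\begin{itemize}
\item An object is a pair $(x,\alpha)$ with $\alpha$ an object of $P(x)$.
\item An edge $(f,\mu)\colon(x,\alpha)\to(y,\beta)$ consists of
$f\colon x\to y$ and $\mu\colon\beta f\to\alpha$.
\item A $2$-cell $(f,\mu)\to(f',\mu')$ is a $2$-cell $\xi\colon f\to f'$
with $\mu'\circ\beta\xi=\mu$.
\end{itemize}
Edges compose by the rule $(g,\nu)(f,\mu)=(gf,\mu\circ\nu f)$, and
$2$-cells compose as in $\C$. We denote the projection by
$p\colon\El(P)\to\C$.

For an object $c$ of a $2$-category $\D$, the \emph{lax slice} $\D_{/c}$ is
$\El(\D(-,c))$.
\end{parag}

\begin{parag}
Fix a $2$-functor $F\colon\J\to\C$ and a marking $E$ on $\J$. A \emph{lax
cone} $\alpha$ over $F$ with vertex $x$ consists of edges
$\alpha_i\colon x\to Fi$ and, for each $k\colon i\to j$, a $2$-cell
$\alpha_k\colon (Fk)\alpha_i\to\alpha_j$. These are subject to
\[
\alpha_{1_i}=1,\qquad
\alpha_{lk}=\alpha_l\circ(Fl)\alpha_k,\qquad
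\alpha_k=\alpha_{k'}\circ(F\delta)\alpha_i
\quad\text{for }\delta\colon k\to k'.
\]
The cone is \emph{$E$-lax} if $\alpha_k$ is invertible for all $k\in E$.
A \emph{modification} $\mu\colon\beta\to\alpha$ between cones with vertex
$x$ is a family of $2$-cells $\mu_i\colon\beta_i\to\alpha_i$ with
$\alpha_k\circ(Fk)\mu_i=\mu_j\circ\beta_k$. It is invertible exactly when
all the $\mu_i$ are.

The $E$-lax cones with vertex $x$ and their modifications form the category
\[
P(x)=[\J,\C]_E(\Delta x,F).
\]
Here $[\J,\C]_E$ is the $2$-category of $2$-functors, lax transformations
whose $2$-cells at $E$ are invertible, and modifications, and $\Delta x$
is the constant $2$-functor. Precomposition makes $P$ a $2$-functor, and
the \emph{$2$-category of $E$-lax cones} is $\CF=\El(P)$.
\end{parag}

\begin{define}
An object $(\ell,\lambda)$ of $\CF$ is an \emph{$E$-bilimit} of $F$ if, for
every object $x$ of $\C$, the functor
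\[
\lambda^*_x\colon\C(x,\ell)\longrightarrow P(x),\qquad h\longmapsto\lambda h,
\]
is an equivalence.
\end{define}

\section{Bifinality in marked $2$-categories}\label{sec:bifinality}

In this section $\D$ is a $2$-category, $c$ is an object of $\D$, and $M$
is a marking on $\D$ that is closed under composition.

\begin{define}[{\cite[\S2]{GHL}, after Ara and Maltsiniotis~\cite{AM}}]
\label{def:contraction}
A \emph{contraction} with center $c$ is a section $H$ of the projection
$\D_{/c}\to\D$ that satisfies the two normalizations below. Thus it consists
of edges $H_a\colon a\to c$ and, for each $f\colon a\to b$, a $2$-cell
$H_f\colon H_bf\to H_a$, with
\begin{equation}\label{eq:contraction}
H_{1_a}=1,\qquad H_{gf}=H_f\circ H_gf,\qquad
H_f=H_{f'}\circ H_b\xi\quad\text{for }\xi\colon f\to f'.
\end{equation}
The normalizations are $H_c=1_c$ and $H_{H_a}=1$. We call $H$ an
\emph{$M$-contraction} if every $H_a$ is marked and $H_f$ is invertible for
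every marked $f$.
\end{define}

\begin{parag}
The two conditions from the introduction make sense for any marking:
\begin{itemize}
\item[(T1)] every object $a$ has a marked edge $a\to c$;
\item[(T2)] every marked edge $u\colon a\to c$ is terminal in $\D(a,c)$.
\end{itemize}
\end{parag}

\begin{lemma}\label{lem:cocone}
In a category $A$, let $\eta_w\colon w\to t$ be a family of morphisms,
indexed by all objects $w$, such that $\eta_{w'}\circ\xi=\eta_w$ for every
$\xi\colon w\to w'$. If $\eta_u$ is invertible, then $u$ is terminal.
\end{lemma}

\begin{proof}
The morphism $\eta_u^{-1}\circ\eta_w$ goes from $w$ to $u$, and by
hypothesis every $\xi\colon w\to u$ is equal to it.
\end{proof}

\begin{prop}\label{prop:contraction}
The object $c$ is the center of an $M$-contraction if and only if it
satisfies \textup{(T1)} and \textup{(T2)}.
\end{prop}

\begin{proof}
Let $H$ be an $M$-contraction. The edges $H_a$ give (T1). Since $H_c=1_c$,
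each $w\colon a\to c$ comes with a $2$-cell $H_w\colon w\to H_a$. By the last
equation of~\eqref{eq:contraction}, Lemma~\ref{lem:cocone} applies to this
family in $\D(a,c)$. As $H_u$ is invertible for marked $u$, we get (T2).

Conversely, choose marked edges $H_a\colon a\to c$ with $H_c=1_c$, and let
$H_f$ be the unique $2$-cell $H_bf\to H_a$. The
equations~\eqref{eq:contraction} and $H_{H_a}=1$ hold because each compares
parallel $2$-cells into the terminal object $H_a$. If $f$ is marked, then so
is $H_bf$. In that case $H_f$ is a morphism between terminal objects, hence
invertible.
\end{proof}

\section{Slices of the $2$-category of cones}\label{sec:slices}

From now on $\D=\CF$ and $c=(\ell,\lambda)$. An edge $(f,\mu)$ of $\D$ is
\emph{marked} if $\mu$ is invertible. By the composition rule
in~\ref{par:elements}, this marking is closed under composition.

\subsection{Cartesian edges}

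\begin{lemma}\label{lem:marked}
The cartesian edges of $p\colon\D\to\C$ are exactly the marked edges. Every
equivalence in $\D$ is marked.
\end{lemma}

\begin{proof}
Consider $e=(f,\mu)\colon(x,\alpha)\to(y,\beta)$ and $d=(z,\delta)$. The
pullback in~\eqref{eq:cartesian} has as objects the pairs
$(g\colon z\to x,\ \nu\colon\beta fg\to\delta)$, and as morphisms the
$\xi\colon g\to g'$ with $\nu'\circ\beta f\xi=\nu$. It is therefore
$\D(d,(x,\beta f))$, and~\eqref{eq:cartesian} is composition with the edge
\[
(1_x,\mu)\colon(x,\alpha)\longrightarrow(x,\beta f).
\]
By the Yoneda lemma, $e$ is cartesian exactly when this edge is an
isomorphism, that is, when $\mu$ is invertible.

Suppose now that $e$ has a quasi-inverse $(g,\nu)$. Their two composites are
isomorphic to identities, so $\mu\circ\nu f$ and $\nu\circ\mu g$ are
invertible. The first fact gives $\nu f$ a left inverse. The second gives
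$\nu$, and hence $\nu f$, a right inverse. So $\nu f$ is invertible, and then
so is $\mu$.
\end{proof}

\subsection{The modified cones as an iterated slice}

\begin{define}[{\cite[Definition~3.3.1]{GHL}}]
Let $\bar\J^{\triangleleft}$ be obtained from $\J$ by freely adjoining an
object $\ast$ and an $E$-lax cone with vertex $\ast$, whose cells we denote
by $e_i\colon\ast\to i$ and $e_k\colon ke_i\to e_j$. Let
$F^{\triangleleft}\colon\bar\J^{\triangleleft}\to\C$ be the extension of $F$
that sends this cone to $\lambda$. In the $2$-category of lax cones over
$F^{\triangleleft}$, the cones whose $2$-cell at every $e_i$ is invertible
span a full sub-$2$-category $\CFmod$. Restriction to $\J$ gives the
projection $q\colon\CFmod\to\D$.
\end{define}

\begin{lemma}\label{lem:iterated}
The $2$-category $\CFmod$ is the full sub-$2$-category of $\D_{/c}$ on the
pairs $(a,u)$ with $u\colon a\to c$ marked, and $q$ is the projection
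$(a,u)\mapsto a$.
\end{lemma}

\begin{proof}
This is an unwinding of the definition (compare~\cite[3.3.2]{GHL}). The
$2$-cell of a cone at $ke_i$ is determined by those at $k$ and $e_i$. The
other axioms for cones and modifications need only be imposed on the
generators of $\bar\J^{\triangleleft}$, since they are stable under
composition, whiskering and inversion.

An object is therefore a lax cone $a=(x,\alpha)$ over $F$, together with an
edge $h\colon x\to\ell$ and invertible $2$-cells
$\sigma_i\colon\lambda_ih\to\alpha_i$. The axiom at the $e_k$ says that
$\sigma$ is a modification. So $\alpha\cong\lambda h$ is $E$-lax, and
$u=(h,\sigma)$ is a marked edge $a\to c$.

Let $b=(y,\beta)$ and $v=(g,\tau)$ form a second object. An edge
$(a,u)\to(b,v)$ consists of an edge $(f,\mu)\colon a\to b$ and a component
$\zeta\colon gf\to h$ at $\ast$. The axiom at the $e_i$ reads
$\sigma\circ\lambda\zeta=\mu\circ\tau f$, which says that $\zeta$ is a
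$2$-cell $v(f,\mu)\to u$ of $\D$. Finally, a $2$-cell is a $2$-cell
$\xi\colon(f,\mu)\to(f',\mu')$ of $\D$ with $\zeta'\circ g\xi=\zeta$. These
are the cells of $\D_{/c}$, and on both sides they compose by the rule
in~\ref{par:elements}.
\end{proof}

\begin{prop}\label{prop:biequivalence}
The projection $q$ is a biequivalence if and only if $c$ satisfies
\textup{(T1)} and \textup{(T2)}.
\end{prop}

\begin{proof}
We use the description in Lemma~\ref{lem:iterated}. Condition (T1) says that
$q$ is surjective on objects. Under (T2), for any objects $(a,u)$ and $(b,v)$,
each edge $f\colon a\to b$ admits exactly one $2$-cell $\zeta\colon vf\to u$.
The equation $\zeta'\circ v\xi=\zeta$ then holds for every
$\xi\colon f\to f'$, again because $u$ is terminal. So $q$ induces
isomorphisms on hom-categories.

Conversely, let $q$ be a biequivalence. Every object $a$ has an equivalence
to some $b$ that has a marked edge to $c$. The composite $a\to b\to c$ is
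marked by Lemma~\ref{lem:marked}, which gives (T1). For a marked edge
$u\colon a\to c$, the functor induced by $q$ on edges $(a,u)\to(c,1_c)$ is
the projection of the ordinary slice category
\[
\D(a,c)_{/u}\longrightarrow\D(a,c).
\]
It sends the terminal object $1_u$ to $u$. Equivalences preserve terminal
objects, which gives (T2).
\end{proof}

\section{Bilimits and limiting contractions}\label{sec:main}

\subsection{The main theorem}

\begin{define}[{\cite[Definition~4.3]{GHL}}]
The cone $c$ is \emph{limiting bifinal} if it is the center of an
$M$-contraction on $\CF$, where $M$ is the class of cartesian edges of $p$.
\end{define}

\begin{prop}[{cf.~\cite[\S3.3]{Vickers}}]\label{prop:bilimit}
The cone $c$ is an $E$-bilimit if and only if it satisfies \textup{(T1)}
and \textup{(T2)}.
\end{prop}

\begin{proof}
A marked edge $(x,\alpha)\to c$ is an edge $h\colon x\to\ell$ together with an
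isomorphism $\sigma\colon\lambda h\to\alpha$. So (T1) says that every
$\lambda^*_x$ is essentially surjective. The $2$-cells from an arbitrary edge
$(g,\mu)$ to such an $(h,\sigma)$ are the $\xi\colon g\to h$ with
\[
\lambda\xi=\sigma^{-1}\circ\mu .
\]
Every morphism $\lambda g\to\lambda h$ occurs as the right-hand side, as we
see by taking $\alpha=\lambda h$ and $\sigma=1$. So (T2) says that every
$\lambda^*_x$ is fully faithful.
\end{proof}

\begin{thm}[Gagna--Harpaz--Lanari]\label{thm:main}
Let $(\J,E)$ be a marked $2$-category, $F\colon\J\to\C$ a $2$-functor, and
$(\ell,\lambda)$ an $E$-lax cone over $F$. These conditions are equivalent:
\begin{enumerate}
\item $(\ell,\lambda)$ is an $E$-bilimit of $F$;
\item $q\colon\CFmod\to\CF$ is a biequivalence;
\item $(\ell,\lambda)$ is limiting bifinal in $\CF$.
\end{enumerate}
\end{thm}

\begin{proof}
The cartesian edges are the marked ones by Lemma~\ref{lem:marked}. Each of the
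three conditions is therefore equivalent to the conjunction of (T1) and (T2),
by Propositions~\ref{prop:bilimit}, \ref{prop:biequivalence}
and~\ref{prop:contraction}, respectively.
\end{proof}

\begin{rem}
The proof shows that, when $q$ is a biequivalence, it is surjective on objects
and an isomorphism on hom-categories. Moreover, cones entered only through
Lemma~\ref{lem:iterated}. If its conclusion is taken as the definition of the
source of $q$, the same proof characterizes the birepresentations of any
$2$-functor $P\colon\C^{\op}\to\Cat$. Weighted bilimits are a special case.
\end{rem}

\begin{cor}[{cf.~\cite[Corollary~4.12]{GHL}}]
If $c$ is an $E$-bilimit, then for every cone $a$ the full subcategory of
$\CF(a,c)$ on the cartesian edges is equivalent to the terminal category.
\end{cor}

\begin{proof}
It is nonempty by (T1), and all its objects are terminal by (T2).
\end{proof}

\subsection{A complement on final $2$-functors}

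By~\cite[Proposition~4.6]{GHL}, the cone $c$ is limiting bifinal exactly when
(T1) holds and the inclusion $\{c\}\to(\D,M)$ is final. We show that finality
alone suffices. This is in keeping with the theory of cofinality for
$(\infty,2)$-categories, for which see~\cite{GHL2,AS,AHM}.

\begin{parag}
Let $G\colon\D\to\X$ be a $2$-functor and $d$ an object of $\X$. An
\emph{$M$-lax cocone} $\rho$ from $G$ to $d$ consists of edges
$\rho_a\colon Ga\to d$ and $2$-cells $\rho_f\colon\rho_b\,Gf\to\rho_a$,
invertible for marked $f$, with
\[
\rho_{1_a}=1,\qquad \rho_{gf}=\rho_f\circ\rho_g\,Gf,\qquad
\rho_f=\rho_{f'}\circ\rho_b\,G\xi\quad\text{for }\xi\colon f\to f'.
\]
The $2$-cells are oriented like those of a contraction, as in the proof
of~\cite[Proposition~2.2.11]{GHL}. A morphism $m\colon\rho\to\rho'$ is a family
of $2$-cells $m_a\colon\rho_a\to\rho'_a$ with
$m_a\circ\rho_f=\rho'_f\circ m_b\,Gf$. The inclusion $\{c\}\to(\D,M)$ is
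\emph{final} if, for all $G$ and $d$, the functor
$\ev_c\colon\rho\mapsto\rho_c$ from these cocones to $\X(Gc,d)$ is an
equivalence.
\end{parag}

\begin{prop}
The cone $c$ is an $E$-bilimit if and only if $\{c\}\to(\CF,M)$ is final.
\end{prop}

\begin{proof}
For the direct implication we follow~\cite[Proposition~2.2.11]{GHL}. By
Theorem~\ref{thm:main} there is an $M$-contraction $H$ with center $c$, and
$t\mapsto t\,GH$ is a section of $\ev_c$. For a cocone $\rho$, the invertible
$2$-cells $\rho_{H_a}\colon\rho_c\,GH_a\to\rho_a$ form an isomorphism
$\rho_c\,GH\to\rho$, because
\[
\rho_{H_a}\circ\rho_c\,GH_f=\rho_{H_bf}=\rho_f\circ\rho_{H_b}Gf .
\]
It is natural in $\rho$ by the axiom for morphisms of cocones at the edges
$H_a$. So $\ev_c$ is an equivalence.

Conversely, assume finality. Taking $G=1_{\D}$ and $d=c$, we obtain an $M$-lax
cocone $H$ and an isomorphism $\theta\colon1_c\to H_c$. The $2$-cells
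$H_w\circ\theta w\colon w\to H_a$ are natural in $w\in\D(a,c)$ and invertible
for marked $w$. Lemma~\ref{lem:cocone} gives (T2).

Now write $H_a=(h_a,\sigma_a)$, and take $G=\Delta p\colon\D\to[\J,\C]_E$ and
$d=F$. There is a tautological cocone $\rho$, given by
$\rho_{(x,\alpha)}=\alpha$ and $\rho_{(f,\mu)}=\mu$. For an edge
$(f,\mu)\colon a\to b$, the fact that $H_{(f,\mu)}$ is a $2$-cell of $\D$ reads
\[
\sigma_a\circ\lambda H_{(f,\mu)}=\mu\circ\sigma_bf .
\]
This says that $\sigma$ is a morphism of cocones $\lambda\,GH\to\rho$. Its
component at $c$ is invertible, since $\sigma_c\circ\lambda\theta=1$. The
equivalence $\ev_c$ reflects isomorphisms, so every $\sigma_a$ is invertible.
Thus every $H_a$ is marked, which gives (T1), and
Proposition~\ref{prop:bilimit} applies.
\end{proof}

\end{document}
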